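\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{{\bf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gld}{\operatorname{gldim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{injdim}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\title{Global dimension of affine $q$--Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine the global dimension of the affine $q$--Schur algebra
$\Sh_q(n,r)$ for $n\geq r$, over every field and for every $q$. More
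precisely, we compute it at each central character.
\end{abstract}

\section{Introduction}
Let $\ka$ be a field of characteristic $p\geq 0$ and let $q\in\ka^{\times}$
have multiplicative order $e\in\{1,2,\ldots,\infty\}$. Write $s_p(w)$ for the
sum of the base $p$ digits of $w$, with $s_0(w):=w$, and put
\[g(w):=ew-s_p(w),\qquad g(0):=0,\qquad \lfloor r/\infty\rfloor:=0.\]
Totaro [To] (for $q=1$) and Donkin [Do, Sect.~4.8] (for all $q$) proved that
the $q$--Schur algebra satisfies
\begin{equation}\label{TD}
\gld S_q(n,r)=2g(\lfloor r/e\rfloor)\qquad\mbox{for } n\geq r.
\end{equation}
Its blocks were treated in [FHK]. The affine $q$--Schur algebra $\Sh_q(n,r)$
[Gr] plays the same role for quantum loop algebras and for modular
representations of $p$--adic general linear groups [V2, Be]. Its global
dimension was shown to be finite in [DY] (for $q=1$) and in [Cu, Na] (for
$n>r$), by the method of affine cell ideals [KX]. That method gives upper
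bounds. As far as we know, the exact value at roots of unity, or for $q=1$ in
positive characteristic, has remained open.

We prove (Cor.~3.4) that
\[\gld\Sh_q(n,r)=r+g(\lfloor r/e\rfloor)\qquad\mbox{for } n\geq r.\]
This is deduced from a formula for the localization at an arbitrary central
character (Theorem~3.3). The proof rests on a bound for the injective
dimension of the standard projective modules (Theorem~2.1) and makes no use of
cell ideals. We also obtain the global dimension of the integral forms
(Cor.~3.6) and a finiteness criterion for affine Hecke algebras (Cor.~3.7). In
Section~4 we compare the formula with results on quiver Hecke algebras. The
case $n<r$ is not settled here.

\section{Injective dimension}
For $r=1$ all our statements are immediate, so let $r\geq 2$. Put
$I:=\ZZ/r$ and let $W$ be the affine Weyl group with Coxeter generators
$s_i$, $i\in I$, and length function $l$. We identify $i$ with $s_i$. Let
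$H^0$ be the Hecke algebra of $W$ over $\ka$, with basis $\{T_w\}$ and
$(T_i-q)(T_i+1)=0$. The extended affine Hecke algebra is
$H=H^0\rtimes\langle\rho\rangle$, where $\rho$ has infinite order and
$\rho T_i\rho^{-1}=T_{i+1}$. In the Bernstein presentation
\[H=H^f\ot\ka[X_1^{\pm1},\ldots,X_r^{\pm1}],\qquad T_iX_iT_i=qX_{i+1},\]
where $H^f$ is the Hecke algebra of
$\Sigma_r=\langle s_1,\ldots,s_{r-1}\rangle$. The algebra $H$ is finite over
the central subalgebra $Z:=\ka[X_1^{\pm1},\ldots,X_r^{\pm1}]^{\Sigma_r}$.

For $J\subsetneq I$ we have the finite parabolic subgroup $W_J$, its Hecke
algebra $H_J$ and the element $x_J:=\sum_{w\in W_J}T_w$. A composition
$\lambda$ of $r$ determines $J\subseteq\{1,\ldots,r-1\}$ with
$W_J=\Sigma_{\lambda}$, and we write $x_{\lambda}:=x_J$. By definition
\[\Sh_q(n,r):=\End_H\Big(\bigoplus_{\lambda}x_{\lambda}H\Big),\]
where $\lambda$ runs over the compositions of $r$ into $n$ non--negative
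parts. Replacing $H$ by $H^f$ gives $S_q(n,r)$. Left multiplication by $\rho$
is an isomorphism $x_JH\simeq x_{J+1}H$. Hence for $n\geq r$ there is a
$Z$--linear Morita equivalence between $\Sh_q(n,r)$ and
\[A:=\End_H\Big(\bigoplus_{J\subsetneq I}x_JH\Big).\]
Both algebras are finite over $Z$, so they are noetherian. We denote by $1_J$
and $1_{\lambda}$ the projections onto $x_JH$ and $x_{\lambda}H$. Their images
in a module are called weight spaces. Modules over these algebras are left
modules unless stated otherwise.
\begin{theo}
The algebra $A$ has finite global dimension, and for every $K\subsetneq I$
\[\id_A(A1_K)\leq r+|K|.\]
\end{theo}
{\bf Proof: } We shall reduce the statement to finite dimensional algebras.
Put
\[A^0:=\End_{H^0}\Big(\bigoplus_{K\subsetneq I}x_KH^0\Big),\qquad
A_J:=\End_{H_J}\Big(\bigoplus_{K\subseteq J}x_KH_J\Big).\]
Induction gives embeddings $A_L\subseteq A_J\subseteq A^0\subseteq A$ for
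$L\subseteq J\subsetneq I$. The unit of $A_J$ is
$\varepsilon_J:=\sum_{K\subseteq J}1_K$, and
$A=\bigoplus_{a\in\ZZ}A^0\rho^a$ is a skew Laurent extension of $A^0$.

Evaluation at $x_J$ identifies $1_KA^01_J$ with $x_KH^0\cap H^0x_J$. Under
this identification the composite of $hx_J\in 1_KA^01_J$ and
$x_Jh'\in 1_JA^01_L$ is $hx_Jh'$. Therefore $T_w\mapsto T_{w^{-1}}$ induces an
anti--involution $*$ of $A^0$ which fixes each $1_K$ and preserves each $A_J$.

Let $S_m$ be the algebra defined like $A_J$ for the Coxeter group $\Sigma_m$.
It is Morita equivalent to $S_q(m,m)$. If $W_J\simeq\prod_i\Sigma_{m_i}$, then
$A_J\simeq\bigotimes_iS_{m_i}$ and $|J|=\sum_i(m_i-1)$. Simple modules over
$q$--Schur algebras are absolutely simple, so the global dimensions of the
factors add up. Since (\ref{TD}) gives $\gld S_m\leq 2(m-1)$, we have
\begin{equation}\label{crude}
\gld A_J\leq 2|J|.
\end{equation}

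The first lemma is the usual Mackey decomposition (compare [DJ, Gr]). Let
${\cal D}(K,J)$ be the set of minimal length representatives of the double
cosets $W_K\backslash W/W_J$.
\begin{lem}
Let $K,J\subsetneq I$. For $d\in{\cal D}(K,J)$ put $L_d:=J\cap d^{-1}Kd$ and
$\phi_d:=x_KT_d\in 1_KA^01_{L_d}$. Then
\[1_KA^0\varepsilon_J=\bigoplus_{d\in{\cal D}(K,J)}\phi_dA_J,\qquad
\varepsilon_JA^01_K=\bigoplus_{d\in{\cal D}(K,J)}A_J\phi_d^*,\]
and multiplication by $\phi_d$ and $\phi_d^*$ gives isomorphisms
$1_{L_d}A_J\simeq\phi_dA_J$ and $A_J1_{L_d}\simeq A_J\phi_d^*$. If
$K,J\subseteq J'\subsetneq I$, the same holds with $A_{J'}$ in place of $A^0$
and $d$ restricted to $W_{J'}$.
\end{lem}
{\bf Proof of the Lemma: } Each element of $W_KdW_J$ is uniquely a product
$udv$, where $u\in W_K$ and $v\in W_J$ is minimal in $W_{L_d}v$, and the
lengths add. Hence $x_KH^0=\bigoplus_dx_KT_dH_J$. For $s\in L_d$ we have
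$x_KT_dT_s=qx_KT_d$, so $x_{L_d}h\mapsto x_KT_dh$ is well defined. It sends
the basis $\{x_{L_d}T_v\}$ of $x_{L_d}H_J$ to the basis $\{x_KT_{dv}\}$ of
$x_KT_dH_J$. By Frobenius reciprocity
\[1_KA^0\varepsilon_J=\Hom_{H_J}\Big(\bigoplus_{K'\subseteq J}x_{K'}H_J,\
x_KH^0\Big),\]
which gives the first formula. The second follows by applying $*$. The proof
for $A_{J'}$ is identical.\qed
\begin{lem}
Let $L\subseteq J\subsetneq I$. The left and right adjoints of the restriction
functor $M\mapsto\varepsilon_LM$ from $A_J$--modules to $A_L$--modules are
isomorphic. Consequently
\[\id_{A_J}(A_J1_L)\leq 2|L|.\]
\end{lem}
{\bf Proof of the Lemma: } Deleting the terms $T_w$ with $w\notin W_L$ is a
map of $H_L$--bimodules $H_J\ra H_L$. It induces a map of $A_L$--bimodules
$\pi:\varepsilon_LA_J\varepsilon_L\ra A_L$, and hence a natural $A_J$--linear
map
\[\theta:A_J\varepsilon_L\ot_{A_L}N\ra\Hom_{A_L}(\varepsilon_LA_J,N),\qquad
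\theta(a\ot z)(b):=\pi(ba)z.\]
Fix $K\subseteq J$. By Lemma~2.2 the $K$--weight spaces of both sides are
identified with $\bigoplus_d1_{L_d}N$, where $d\in{\cal D}(K,L)\cap W_J$ and
$L_d=L\cap d^{-1}Kd$. The matrix entries of $\theta$ are
\[\pi(\phi_d^*\phi_{d'})=\pi(T_{d^{-1}}x_KT_{d'}).\]
Let $\tau$ be the coefficient of $T_1$, so that
$\tau(T_uT_v)=q^{l(u)}\delta_{uv,1}$. For $h\in H_L$ the scalar
$\tau(T_{d^{-1}}x_KT_{d'}h)$ is $q^{l(d)}$ times the coefficient of $T_d$ in
$x_KT_{d'}h$. This coefficient vanishes if $d\neq d'$. If $d=d'$, the bases in
the proof of Lemma~2.2 show that it equals $\tau(x_{L_d}h)$. As $\tau$ is
non--degenerate on $H_L$, we get
$\pi(\phi_d^*\phi_{d'})=\delta_{d,d'}\,q^{l(d)}1_{L_d}$. So $\theta$ is an
isomorphism.

It follows that induction from $A_L$ to $A_J$ is exact and preserves
injectives. It takes $A_L1_L$ to $A_J1_L$, and (\ref{crude}) gives the
inequality.\qed

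Now let $M$ be an $A^0$--module. Put
\[B_J:=A^0\varepsilon_J\ot_{A_J}\varepsilon_JM\quad\mbox{for }
J\subsetneq I,\qquad B_I:=M.\]
For $J\subseteq J'$ there is a natural map $B_J\ra B_{J'}$, given by
$a\ot z\mapsto a\ot z$, or by $a\ot z\mapsto az$ when $J'=I$. These maps form
a commutative cube. With the usual signs we obtain a complex
\begin{equation}\label{res}
0\ra B_{\emptyset}\ra\bigoplus_{|J|=1}B_J\ra\ldots\ra
\bigoplus_{|J|=r-1}B_J\ra M\ra 0.
\end{equation}
For Hecke algebras such complexes, and the use of the length filtration to
study them, are well known (see [Ka, OpS, OlS]). We adapt that argument.
\begin{lem}
The complex (\ref{res}) is exact.
\end{lem}
{\bf Proof of the Lemma: } Fix $K\subsetneq I$. By Lemma~2.2
\[1_KB_J=\bigoplus_{d\in{\cal D}(K,J)}\phi_d\ot 1_LM,\qquad
L=J\cap d^{-1}Kd.\]
We regard $1_KB_I=1_KM$ as a single summand with $d=1$ and $L=K$. For
$J\subseteq J'$ the summand $(J,d)$ is mapped into the summand $(J',d')$,
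where $d'$ is the minimal element of $W_KdW_{J'}$. Indeed,
$x_KT_d\in x_KT_{d'}H_{J'}$. If $d'\neq d$, then $l(d')<l(d)$. If $d'=d$, then
$L$ can only grow, and when it does not the map is the identity of $1_LM$.

Thus the lexicographic order on the pairs $(l(d),-|L|)$ defines an increasing,
exhaustive filtration by subcomplexes which is bounded below. The associated
graded complex splits according to $(d,L)$, where $d$ is minimal in $W_Kd$.
For such $d$ put
\[P:=\{s\in I:\ l(ds)>l(d)\},\qquad Q:=I\cap d^{-1}Kd\subseteq P.\]
The subsets $J$ contributing to the piece $(d,L)$ are those with
$J\subseteq P$ and $J\cap Q=L$. So this piece is the total complex of a cube
of identity maps indexed by the subsets of $P\setminus Q$. It is acyclic
provided that $P\neq Q$.

Suppose that $P=Q$, and let $w_K$ be the longest element of $W_K$. Then every
$s\in I$ shortens $w_Kd$ on the right. This is clear for $s\notin P$, while
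for $s\in Q$ we have $w_Kds=w_Ks'd$ with $s'\in K$. But an infinite Coxeter
group has no such element.\qed

We can now finish the proof of the theorem. By Lemma~2.2 the functor
$A^0\varepsilon_J\ot_{A_J}-$ is exact. Hence
$\Ext^*_{A^0}(B_J,N)\simeq\Ext^*_{A_J}(\varepsilon_JM,\varepsilon_JN)$. The
term $B_J$ occurs in (\ref{res}) in homological degree $r-1-|J|$. Moreover,
every module over the skew Laurent extension $A$ has a resolution of length
one by modules induced from $A^0$ [MR, Sect.~7.5]. Therefore every
$A$--module $N$ satisfies
\[\id_AN\leq 1+\id_{A^0}N\leq
\max_{J\subsetneq I}\big(r-|J|+\id_{A_J}\varepsilon_JN\big).\]
Together with (\ref{crude}) this shows that $\gld A<\infty$.

Take $N=A1_K$. Over $A^0$ it is isomorphic to $\bigoplus_{a\in\ZZ}A^01_{K+a}$.
By Lemma~2.2, $\varepsilon_JN$ is a direct sum of modules $A_J1_L$ with
$L\subseteq J$ and $|L|\leq|K|$. Since $A_J$ is noetherian, Lemma~2.3 applies
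summand by summand, and
\[r-|J|+2|L|\leq r+|L|\leq r+|K|.\]
\qed

\section{Global dimension}
To exploit Theorem~2.1 we need to know which weights can be minimal in a
module. This comes down to a lemma on symmetric functions.

Call a multiset in $\overline{\ka}^{\times}$ {\em cuspidal} if it is a
singleton, or if $e<\infty$ and it consists of $p^b$ copies of one coset of
$\langle q\rangle$ for some $b\geq 0$. When $p=0$ we allow only one copy. The
name comes from the cuspidal modular representations of $p$--adic general
linear groups, where the same multisets occur [V1]. For $0<a<m$ and
$f\in\ka[X_1^{\pm1},\ldots,X_m^{\pm1}]^{\Sigma_a\times\Sigma_{m-a}}$ consider
the symmetric Laurent polynomial
\[\tr_a(f):=\sum_{w\in\Sigma_m/(\Sigma_a\times\Sigma_{m-a})}
w\Big(f\prod_{i\leq a<j}\frac{X_i-qX_j}{X_i-X_j}\Big).\]
In particular $\tr_a(1)$ is the Gaussian binomial coefficient
${m\brack a}_q$. By the $q$--Lucas theorem, for $m\geq 2$ these coefficients
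vanish for all $0<a<m$ exactly when $m$ is the size of a cuspidal multiset.
\begin{lem}
Let $m\geq 2$ and $\xi\in(\overline{\ka}^{\times})^m$. If $\tr_a(f)(\xi)=0$
for all $a$ and $f$, then the coordinates of $\xi$ form a cuspidal multiset.
\end{lem}
{\bf Proof: } By linearity we may assume $\ka=\overline{\ka}$. Taking $f=1$ we
see that $e<\infty$ and $m=ep^b$ (with $m=e$ if $p=0$).

Suppose that the coordinates meet more than one coset of $\langle q\rangle$.
Reorder them so that $\xi_1,\ldots,\xi_a$ are those lying in one chosen coset.
For $w\notin\Sigma_a\times\Sigma_{m-a}$ the points $w\xi$ and $\xi$ lie in
different orbits of $\Sigma_a\times\Sigma_{m-a}$. So there is an invariant $f$
with $f(\xi)=1$ which vanishes at all these $w\xi$. In $\tr_a(f^N)$ the term
of the trivial coset is regular and non--zero at $\xi$. Hence the sum $F$ of
the other terms is regular at $\xi$. The product $F\prod_{i<j}(X_i-X_j)$
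vanishes at $\xi$ to order at least $N$. For $N>\binom{m}{2}$ this forces
$F(\xi)=0$, so $\tr_a(f^N)(\xi)\neq 0$, a contradiction.

It remains to see that the multiset is stable under multiplication by $q$.
Partial fractions give
\[\prod_{j=1}^m\frac{1-qX_jz}{1-X_jz}=q^m+(1-q)\sum_{c\geq 0}\tr_1(X_1^c)z^c.\]
At $\xi$ the right hand side equals $q^m=1$, so
$\prod_j(1-q\xi_jz)=\prod_j(1-\xi_jz)$.\qed

A maximal ideal $\chi$ of $Z$ corresponds to a multiset of $r$ elements of
$\overline{\ka}^{\times}$, unique up to Galois conjugation. We denote this
multiset also by $\chi$. For a coset $O$ of $\langle q\rangle$ let $w_O$ be
the least multiplicity in $\chi$ of an element of $O$. Thus $w_O$ is the
number of complete copies of $O$ in $\chi$, and it is zero if $e=\infty$. Put
\[g(\chi):=\sum_Og(w_O).\]
A subscript $\chi$ denotes localization at $\chi$.
\begin{lem}
Let $N\neq 0$ be a finitely generated left or right $A_{\chi}$--module, and
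let $K$ be minimal among the subsets for which the weight space $N_K$ is
non--zero. Write $W_K\simeq\Sigma_{\mu_1}\times\ldots\times\Sigma_{\mu_t}$,
where $\mu$ is a composition of $r$ with positive parts. Then $\chi$ is a
union of cuspidal multisets of sizes $\mu_1,\ldots,\mu_t$. In particular
$|K|\leq g(\chi)$.
\end{lem}
{\bf Proof: } Using $\rho$ we may assume that $0\notin K$ and
$W_K=\Sigma_{\mu}$. The algebra
$Z_K:=\ka[X_1^{\pm1},\ldots,X_r^{\pm1}]^{W_K}$ commutes with $H_K$. So it acts
on $x_KH$ by left multiplication, and thereby on $N_K$.

Let $K'$ be $K$ with one element removed. This splits a part $m$ of $\mu$ as
$a+(m-a)$. Write $x_K=Dx_{K'}$, where $D$ is the sum of the $T_d$ over the
minimal representatives of $W_K/W_{K'}$. For $f$ as above, in the $m$
variables of this part, consider the composite
\[x_KH\hookrightarrow x_{K'}H\stackrel{f}{\ra}x_{K'}H
\stackrel{D}{\ra}x_KH.\]
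We claim that it is multiplication by $\tr_a(f)$. Macdonald's symmetrizer
formula [Ma, Sect.~5.5] states that
\[x_Kfx_K=\sum_{w\in W_K}w\Big(f\prod\frac{X_i-qX_j}{X_i-X_j}\Big)x_K,\]
the product being over the pairs $i<j$ in the same part of $\mu$. Let $c$ be
the Poincar\'e polynomial of $W_{K'}$. The left hand side is $c\,Dfx_K$ and
the right hand side is $c\,\tr_a(f)x_K$. We cancel $c$ over $\ZZ[q^{\pm1}]$
and then specialize, which proves the claim.

Since $N_{K'}=0$, all the elements $\tr_a(f)$ annihilate $N_K$. The support of
the finite $(Z_K)_{\chi}$--module $N_K\neq 0$ contains a maximal ideal lying
over $\chi$. Choose $\xi\in(\overline{\ka}^{\times})^r$ above it. Lemma~3.1,
applied to each part of size at least two, gives the first assertion.

Suppose that the parts of size at least two supported on $O$ have sizes
$ep^{b_1},\ldots,ep^{b_v}$, and put $u:=\sum_ip^{b_i}$. Then $u\leq w_O$ and
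$v\geq s_p(u)$. The function $g$ is non--decreasing, so these parts contribute
$eu-v\leq g(u)\leq g(w_O)$ to $|K|=\sum_j(\mu_j-1)$.\qed

We come to our main result.
\begin{theo}
Let $n\geq r$. For every maximal ideal $\chi$ of $Z$
\[\gld\Sh_q(n,r)_{\chi}=r+g(\chi).\]
\end{theo}
{\bf Proof: } We may replace $\Sh_q(n,r)$ by $A$. Every finitely generated
$A_{\chi}$--module has the form $M_{\chi}$ with $M$ finitely generated over
$A$. Suppose $M_{\chi}\neq 0$. By Theorem~2.1, $h:=\pd M_{\chi}$ is finite, so
the right $A_{\chi}$--module $E:=\Ext^h_A(M,A)_{\chi}$ is non--zero. By
Lemma~3.2 there is $K$ with $|K|\leq g(\chi)$ and
\[E1_K=\Ext^h_A(M,A1_K)_{\chi}\neq 0.\]
Theorem~2.1 now gives $h\leq r+|K|\leq r+g(\chi)$.

For the opposite inequality write each $w_O$ as a sum of $s_p(w_O)$ powers of
$p$ (as a sum of ones if $p=0$). Treating the remaining elements as
singletons, we decompose $\chi$ into cuspidal multisets whose sizes
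$\mu_1,\ldots,\mu_t$ satisfy
\[r-t=\sum_j(\mu_j-1)=g(\chi).\]
We construct in three steps a module of projective dimension at least $2r-t$.

\medskip\noindent
{\em Step 1: one cuspidal part.} Let $m$ be one of the $\mu_j$ and put
$J:=\{1,\ldots,m-1\}$. Let $C_m$ be the quotient of $S_m$ by the ideal
generated by the $1_K$ with $K\subsetneq J$. The spaces $1_JS_m1_K$ and
$1_KS_m1_J$ are one--dimensional. The composite of their generators is a
Gaussian multinomial coefficient, and it vanishes for $K\neq J$. So
$C_m=\ka$. We claim that
\begin{equation}\label{cusp}
\pd_{S_m}C_m=2(m-1).
\end{equation}
By (\ref{TD}) the number $h:=2(m-1)$ is the global dimension of $S_m$. Choose
a finite dimensional module $M$ with $\Ext^h(M,S_m)\neq 0$. By Lemma~2.3 the
right exact functor $\Ext^h(M,-)$ vanishes on $S_m1_K$ for $K\neq J$. The
module $C_m$ is the cokernel of a map from a sum of these modules to $S_m1_J$.
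Hence
\[\Ext^h(M,C_m)\simeq\Ext^h(M,S_m1_J)\neq 0.\]
The duality defined by $*$ fixes $C_m$, and (\ref{cusp}) follows.

Now regard $C_m$ as an $S_q(n,m)$--module by Morita equivalence. It is
absolutely simple, and its weights are the compositions with one non--zero
part. In rank $m$ there is the evaluation homomorphism
$H\ra H^f[y^{\pm1}]$, which is the identity on $H^f$ and sends $X_1$ to $y$.
Base change along it gives a homomorphism
\[\Sh_q(n,m)\ra S_q(n,m)[y^{\pm1}]\]
preserving the $1_{\lambda}$. Let $\widetilde{C}_m$ be the pullback of
$C_m[y^{\pm1}]$. A homogeneous symmetric Laurent polynomial $f$ acts on it by
$y^{\deg f}f(\xi)$, for a fixed multiset $\xi$. By Lemma~3.2 applied to the
fibre at $y=1$, this multiset is cuspidal. So $y\xi$ runs over all cuspidal
multisets of size $m$ as $y$ runs over $\overline{\ka}^{\times}$.

\medskip\noindent
{\em Step 2: a family of modules.} Let $V=\ka^n$. Recall that
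$\bigoplus_{\lambda}x_{\lambda}H^f$ is the tensor space $V^{\ot r}$, on which
$T_i$ acts through the factors $i$ and $i+1$. Let
$\widehat{H}_{\mu}\subseteq H$ be generated by the Hecke algebra $H_{\mu}$ of
$\Sigma_{\mu}$ and all the $X_i^{\pm1}$. It is the tensor product of the
extended affine Hecke algebras of ranks $\mu_j$. By the Bernstein presentation
\[V^{\ot r}\ot_{H^f}H\simeq V^{\ot r}\ot_{H_{\mu}}\widehat{H}_{\mu}\]
as $\widehat{H}_{\mu}$--modules. The right hand side is the outer tensor
product of the analogous modules in ranks $\mu_j$. Restriction therefore gives
a homomorphism
\[\Sh_q(n,r)\ra\Sh_q(n,\mu_1)\ot\ldots\ot\Sh_q(n,\mu_t).\]
It is the inclusion on symmetric Laurent polynomials. It sends $1_{\lambda}$
to the sum of the $1_{\lambda^1}\ot\ldots\ot 1_{\lambda^t}$ with
$\lambda^1+\ldots+\lambda^t=\lambda$.

Pull back $\widetilde{C}_{\mu_1}\ot\ldots\ot\widetilde{C}_{\mu_t}$ along this
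homomorphism and let $M$ be the corresponding $A$--module. It has the
following properties.
\begin{enumerate}
\item $M$ is free of finite rank over
$R:=\ka[y_1^{\pm1},\ldots,y_t^{\pm1}]$, and $Z$ acts through a finite
homomorphism $Z\ra R$. Finiteness holds because the product of the variables
in the $j$th part acts as a non--zero multiple of $y_j^{\mu_j}$.
\item $R_{\chi}\neq 0$, by the last sentence of Step~1.
\item The weight $\mu$ occurs in $M$, and no weight with more than $t$
non--zero parts occurs.
\end{enumerate}

\noindent
{\em Step 3: projective dimension.} Let $K$ correspond to $\mu$. By properties
2 and 3, $\varepsilon_KM_{\chi}$ is a non--zero module over
$A_K=\bigotimes_jS_{\mu_j}$ killed by every $1_L$ with $L\subsetneq K$. So it
is a direct sum of copies of $\bigotimes_jC_{\mu_j}$. By (\ref{cusp}) and the
K\"unneth formula its projective dimension is $2(r-t)$.

The $A_K$--module $\varepsilon_KA$ is projective by Lemma~2.2. Its
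localization $\varepsilon_KA_{\chi}$ is thus flat, and hence projective since
$A_K$ is finite dimensional. So restriction to $A_K$ preserves projective
resolutions, and
\[\pd_{A_{\chi}}M_{\chi}\geq 2(r-t).\]
The ring $R$ is regular and all its maximal ideals have height $t$. By
properties 1 and 2, $M_{\chi}$ has depth $t$ over $Z_{\chi}$. Choose an
$M_{\chi}$--regular sequence $z_1,\ldots,z_t$ in $\chi Z_{\chi}$. If a
finitely generated module $N\neq 0$ has projective dimension $h$, and
$z\in\chi Z_{\chi}$ is regular on $N$, then by Nakayama's lemma
\[\Ext^{h+1}(N/zN,A_{\chi})\simeq
\Ext^h(N,A_{\chi})/z\Ext^h(N,A_{\chi})\neq 0.\]
Applying this $t$ times we obtain
\[\pd\big(M_{\chi}/(z_1,\ldots,z_t)M_{\chi}\big)\geq 2(r-t)+t=r+g(\chi).\]
\qed

The global dimension of an algebra finite over $Z$ is the supremum of those of
its localizations. The function $g$ is non--decreasing and superadditive, and
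$\sum_Ow_O\leq\lfloor r/e\rfloor$. So the largest value of $g(\chi)$ is
$g(\lfloor r/e\rfloor)$, attained when $\chi$ contains $\lfloor r/e\rfloor$
copies of $\langle q\rangle$. This proves
\begin{cor}
For every field $\ka$, every $q\in\ka^{\times}$ and all $n\geq r$
\[\gld\Sh_q(n,r)=r+g(\lfloor r/e\rfloor)=r+\tfrac12\gld S_q(n,r).\]
\end{cor}
\begin{exa}
Let $n\geq r$. For $q=1$ the global dimension is $2r-s_p(r)$. For a primitive
$e$th root of unity in characteristic zero it is $r+(e-1)\lfloor r/e\rfloor$.
For $p=3$, $q=-1$ and $r=6$, the localizations at
\[\{1,1,1,1,1,1\},\qquad\{1,1,1,1,-1,-1\},\qquad\{1,1,1,-1,-1,-1\}\]
have global dimensions $6$, $8$ and $11$ respectively.
\end{exa}
The definition of $\Sh_q(n,r)$ makes sense over any commutative ring. The
resulting algebra is free on a basis of double cosets and commutes with base
change [Gr].
\begin{cor}
Let $n\geq r$. The affine $q$--Schur algebra over $\ZZ[q^{\pm1}]$ has global
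dimension $2r+1$. The affine Schur algebra over $\ZZ$ (with $q=1$) has global
dimension $2r+1-\min_ps_p(r)$, the minimum being over all primes.
\end{cor}
{\bf Proof: } Let $\Lambda$ be the ground ring. The algebra is finite over a
finitely generated commutative ring. So its global dimension is the supremum
of the projective dimensions of its simple modules, and each of these is
killed by a maximal ideal $\mathfrak{m}$ of $\Lambda$. This ideal is generated
by a regular sequence of length $\dim\Lambda$. By the change of rings theorem
[MR, Sect.~7.3], the projective dimension of the simple module exceeds that
over the specialization at $\mathfrak{m}$ by $\dim\Lambda$. Now apply
Corollary~3.4. For $\Lambda=\ZZ[q^{\pm1}]$ note that
$g(\lfloor r/e\rfloor)\leq r-1$, with equality when $e=r$.\qed
The theorem also shows where the affine Hecke algebra itself is homologically
regular.
\begin{cor}
The algebra $H_{\chi}$ has finite global dimension if and only if $g(\chi)=0$.
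In that case it is Morita equivalent to $A_{\chi}$ and has global dimension
$r$.
\end{cor}
{\bf Proof: } We have $H=1_{\emptyset}A1_{\emptyset}$. If $g(\chi)=0$,
Lemma~3.2 shows that $A_{\chi}/A_{\chi}1_{\emptyset}A_{\chi}=0$. This gives
the Morita equivalence, and Theorem~3.3 gives the dimension.

Conversely, suppose that $\gld H_{\chi}<\infty$. The algebras $H_J$ are
self--injective, so each $x_JH_{\chi}$ is a syzygy of arbitrarily high order,
and hence projective. Thus $A_{\chi}1_{\emptyset}$ is a progenerator.
Theorem~2.1 with $K=\emptyset$ gives $\gld A_{\chi}\leq r$, so
$g(\chi)=0$.\qed

\section{Geometric interpretation}
We close with some comments which are not needed for the proofs.

The proper subsets $J\subsetneq I$ index the faces of an alcove, and
(\ref{res}) is a cellular chain complex on that alcove. Adjoining $\rho$
replaces the alcove by ${\mathbb R}^r/(\ZZ^r\rtimes\Sigma_r)$, the $r$th
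symmetric power of a circle. The configurations with $t$ distinct points of
multiplicities $\mu_1,\ldots,\mu_t$ form a stratum of dimension $t$. The
coefficients over it are Ext--groups over $\bigotimes_jS_{\mu_j}$, and these
live in degrees at most $2(r-t)$. This accounts for the number $2r-t$.
Theorem~3.3 says that the global dimension at $\chi$ is $2r-t$, where $t$ is
the least number of cuspidal multisets into which $\chi$ can be cut. When
$H^f$ is semisimple we have $t=r$. This agrees with the value found by Opdam
and Solleveld [OpS] for affine Hecke algebras with positive parameters.

There is also a reading in terms of quivers. Let $1<e<\infty$ and let $\chi$
be supported on $\langle q\rangle$. The multiplicities in $\chi$ form a
dimension vector $\beta=(\beta_i)$ of the cyclic quiver with $e$ vertices.
Miemietz and Stroppel [MS] describe the completion of the affine $q$--Schur
algebra at $\chi$ as a completed quiver Schur algebra for $\beta$ (see there
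for the hypotheses on $\ka$). Completion does not change the global dimension,
which in these terms is
\[\sum_i\beta_i+ew-s_p(w),\qquad w=\min_i\beta_i.\]
For $w=0$ the support of $\beta$ is of finite type $A$. We then recover that
case of the theorem of Kato and McNamara [Kt, Mc], by which a quiver Hecke
algebra of finite type has finite global dimension, equal to the height of
$\beta$. In general the excess over the height depends on $\beta$ only through
the largest multiple of the null root contained in it.

Finally, the assumption $n\geq r$ cannot be dropped. For example,
$\Sh_q(1,r)=Z$ has global dimension $r$ for all $q$ and $p$. For $1<n<r$ some
of the modules $x_JH$ are missing, the resolution (\ref{res}) is not
available, and we do not know the answer.

\end{document}
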